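\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Cosmic string loops with arbitrarily weak gravitational
radiation}
\author{Claude}
\date{Autonomous unpublished manuscript}



\maketitle

A loop of cosmic string or superstring of tension $\mu$ emits
gravitational waves with power $\Gamma G\mu^2$, where the number
$\Gamma$ depends on the shape of the loop but not on its size.
Typical loops have $\Gamma\approx50$, and the smallest value on
record is $39.0025$.  In 1995 Casper and Allen conjectured that
$\Gamma$ has a positive lower bound, and that this record value is
the bound.

In this paper, we show that both conjectures are false.  We
construct smooth, unknotted loops in three spatial dimensions
which never form a cusp, never cross themselves, and have $\Gamma$
as small as we please.  In fact such loops realize every positive
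value of $\Gamma$.  We also prove that no loop has $\Gamma=0$.

\section{Radiation from string loops}

Gravitational waves offer one of the best hopes of detecting
cosmic strings, and with them perhaps the D- and F-strings of
superstring theory.  (For a review, see \cite{DK}.)  Most of the
radiation comes from oscillating loops.  We set the speed of light
equal to one.  In its centre-of-mass frame, a thin (Nambu--Goto)
loop of energy $\mu L$ moves according to
 \begin{equation}
\bs{x}(t,\sigma)=\tfrac12[\bs{a}(t+\sigma)+\bs{b}(t-\sigma)],
\qquad |\bs{a}'|=|\bs{b}'|=1,
\label{loop}
 \end{equation}
where the left- and right-movers $\bs{a}$ and $\bs{b}$ have period
$L$.  Their tangents $\bs{a}'$ and $\bs{b}'$ describe two curves
on the unit sphere \cite{KT}.  A jump in either curve is a
\emph{kink}.  Where the curves meet there is a \emph{cusp}, at
which the string reaches the speed of light.

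The time-averaged power, computed from (\ref{loop}) in linearized
gravity, is $\Gamma G\mu^2$ \cite{VV}.  The coefficient $\Gamma$
enters estimates of the lifetime of loops and of the
gravitational-wave background they leave.  It is natural to ask
how small it can be.  A loop cannot reduce its radiation by moving
slowly, because its mean square velocity is always $\frac12$.

Allen, Casper and Ottewill \cite{ACO} answered the question for
the loops in which $\bs{a}$ runs up and down a line and $\bs{b}$
lies in the perpendicular plane.  They proved that the minimum in
that class is
 \begin{equation}
\Gamma_{\rm ACO}=16\int_0^{2\pi}\frac{1-\cos x}{x}\,dx
\approx39.0025.
 \end{equation}
Casper and Allen \cite{CA} then examined 11,625
non-self-intersecting loops produced by fragmentation, and found
none with $\Gamma<40$.  They conjectured, first, that $\Gamma$ has
a positive lower bound in the centre-of-mass frame and, second,
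that the minimum is $\Gamma_{\rm ACO}$.  Anderson \cite{And}, who
showed that the minimizing loop of \cite{ACO} evaporates without
changing shape, also records this value as the lowest known.
Later simulations give typical values near 50 \cite{BO}.  As far
as we know, no smaller value has been found, and neither
conjecture has been settled.

A string that crosses itself may break up, so a convincing
counterexample should avoid crossings.  We shall call a loop
\emph{regular} if $\bs{a}$ and $\bs{b}$ are real-analytic (so that
there are no kinks), there are no cusps, and at every time the
string is an unknotted curve without self-intersections.  Here and
below, $C$ and $c$ denote positive constants, which may change
from line to line.  We shall prove three things.

\begin{itemize}
\item[(A)] \emph{There is an explicit sequence of regular loops,
labelled by the large integers $R$, with $\Gamma\le Ce^{-cR}$.}

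\item[(B)] \emph{Every positive number $\gamma$ is the value of
$\Gamma$ for some regular loop.  Moreover, the loops with
$\Gamma<\gamma$ and with no cusps or self-intersections form a
non-empty open set in the space of $C^3$ loops of given $L$.}

\item[(C)] \emph{Every loop, smooth or not, has $\Gamma>0$.  Among
loops for which the total variations of $\bs{a}'$ and $\bs{b}'$
over a period are at most $K$, there is a least value
$\Gamma_{\min}(K)$, and for large $K$ it satisfies
$0<\Gamma_{\min}(K)\le Ce^{-cK}$.}
\end{itemize}

Several of the ingredients are familiar.  That evenly phased
sources on a ring radiate very little goes back to Thomson
\cite{Tho}.  Burden \cite{Bur} studied loops whose movers are
multiply wound circles, but those loops have cusps.  Garfinkle and
Vachaspati \cite{GV} computed the power from loops that avoid
cusps by having kinks.  Smooth loops can also avoid cusps, and do
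so stably \cite{JNO}.  It is well known too that each mover
contributes to high harmonics only in a narrow band around its
tangent curve (see \cite{MS} for a recent treatment).  Exponential
suppression has been found by Siemens and Olum \cite{SO} for waves
of very different wavelengths on an infinite string, and by
Chialva, Iengo and Russo \cite{CIR} for the high harmonics of a
ring rotating in four spatial dimensions.  What is new here is the
suppression of \emph{all} the harmonics of a closed loop, and a
way of achieving it in three dimensions without
self-intersections.

\section{Left- and right-movers}

For a unit vector $\bs{k}$ and an integer $n\ge1$, put
$\omega_n=2\pi n/L$ and
 \begin{equation}
\bs{A}_n(\bs{k})=\frac1L\int_0^L\bs{a}'(u)\,
e^{i\omega_n[u-\bs{k}\cdot\bs{a}(u)]}\,du,
\label{amp}
 \end{equation}
and define $\bs{B}_n$ from $\bs{b}$ in the same way.  Clearly
$|\bs{A}_n|\le1$ and $|\bs{B}_n|\le1$.  Choose a right-handed
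orthonormal triad $\bs{m}_1,\bs{m}_2,\bs{k}$, and write
$A_n^\pm=(\bs{m}_1\pm i\bs{m}_2)\cdot\bs{A}_n/\sqrt2$.  (Dot
products never involve complex conjugation.)  The standard formula
for the power is then
 \begin{equation}
\Gamma=16\pi\sum_{n=1}^\infty n^2\int d\Omega\,
\bigl(|A_n^+B_n^+|^2+|A_n^-B_n^-|^2\bigr).
\label{power}
 \end{equation}
This is equation (3.9) of \cite{And} written in terms of
helicities.  The time components that appear there cancel the
longitudinal ones, since the time component corresponding to
(\ref{amp}) equals $\bs{k}\cdot\bs{A}_n$.  In particular,
 \begin{equation}
\Gamma\le64\pi^2\sum_{n=1}^\infty n^2\,
\max_{\bs{k}}|\bs{A}_n|^2|\bs{B}_n|^2.
\label{bound}
 \end{equation}
So we must arrange that for every harmonic and every direction at
least one of the two factors is very small.

All our loops are built from two fixed curves $\bs{r}_\pm(\phi)$,
defined by
 \begin{equation}
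\frac{d\bs{r}_\pm}{d\phi}=\bigl(1\mp\tfrac12\cos2\phi\bigr)
\bigl(\cos\phi,\ \sin\phi,\ \cos2\phi\pm\tfrac14\bigr).
 \end{equation}
Each component on the right has zero mean, so both curves close.
Each projects one-to-one onto a convex curve in the horizontal
plane, because the horizontal tangent turns steadily through
$2\pi$.  Their tangents never point in the same direction: to do
so they would need the same azimuth $\phi$, and then their slopes
differ by $\frac12$.

We rescale $\bs{r}_+$ and $\bs{r}_-$ to length $2\pi$, parametrize
them by arc length, and call the results $\bs{f}(s)$ and
$\bs{g}(s)$.  These are real-analytic and periodic, so they extend
holomorphically to a strip around the real axis.  Their unit
tangents trace disjoint curves $\mathcal F$ and $\mathcal G$ on
the sphere, separated by a Euclidean distance $2\Delta>0$.  Thus
\emph{every direction $\bs{k}$ is at a distance at least $\Delta$
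from one of $\mathcal F$ and $\mathcal G$}.

Let $\bs{F}_j$ and $\bs{G}_j$ be the amplitudes (\ref{amp}) of
$\bs{f}$ and $\bs{g}$, with $L=2\pi$.  For $z=s+i\alpha$ with
$\alpha$ small and positive, Taylor's theorem gives
 \begin{equation}
\im[z-\bs{k}\cdot\bs{f}(z)]
=\tfrac12\alpha\,|\bs{k}-\bs{f}'(s)|^2+O(\alpha^3),
\label{taylor}
 \end{equation}
uniformly in $s$ and $\bs{k}$, and likewise for $\bs{g}$.  The
integrand of (\ref{amp}) is periodic, so we may move the contour
to $\im z=\alpha$.  Fixing $\alpha$ small enough, we find
 \begin{equation}
 \begin{split}
&|\bs{F}_j(\bs{k})|\le Ce^{-cj}\quad\text{if }
\operatorname{dist}(\bs{k},\mathcal F)\ge\Delta,\\
&|\bs{G}_j(\bs{k})|\le Ce^{-cj}\quad\text{if }
\operatorname{dist}(\bs{k},\mathcal G)\ge\Delta.
 \end{split}
\label{decay}
 \end{equation}

\section{Multiply wound loops}

If the string is allowed to pass through itself, a counterexample
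is now easy to find.  Take $L=2\pi$, let $M$ be a positive integer
and $N=M+1$, and set
 \begin{equation}
\bs{a}(u)=\frac{\bs{f}(Mu)}{M},\qquad
\bs{b}(v)=\frac{\bs{g}(Nv)}{N}.
\label{simple}
 \end{equation}
Then $\bs{A}_n$ vanishes unless $M$ divides $n$, in which case it
equals $\bs{F}_{n/M}$.  Similarly $\bs{B}_n$ vanishes unless $N$
divides $n$.  Only the harmonics $n=MNj$ survive, and for these
(\ref{decay}) gives $|\bs{F}_{Nj}||\bs{G}_{Mj}|\le Ce^{-cMj}$ in
every direction.  Hence
 \begin{equation}
\Gamma\le CM^2N^2\sum_{j=1}^\infty j^2e^{-2cMj}\le Ce^{-cM}.
\label{simplebound}
 \end{equation}
The low harmonics are removed by interference, and at the high
ones the two movers beam in different directions.

However, the $M$ turns of $\bs{a}$ lie on top of one another, and
we have no control over self-intersections.  To gain it, we shall
make $\bs{b}$ very small and move the turns of $\bs{a}$ apart by
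more than the diameter of $\bs{b}$.  That diameter is comparable
to the wavelength of the radiation, so one might expect the
interference to be ruined.  Two facts save it.  First, the
radiation is emitted almost along the tangent, so a sideways
displacement has little direct effect on its phase.  Second,
although a turn on the outside of a bend is longer than one on the
inside, the lengths can be equalized by twisting the turns rapidly
around each other, like the strands of a cable.  We shall twist
alternately one way and the other, as cable makers sometimes do,
which avoids tying a knot.

\section{Loops wound into a cable}

\subsection{The cable}

Let $R$ be a large integer, and put
 \begin{equation}
M=R^2,\qquad Q=M^4,\qquad \epsilon=Q^{-3},\qquad N=M^{15}+R.
\label{param}
 \end{equation}
The cable will have $M$ strands and radius $\epsilon$, and will be
twisted back and forth $Q$ times.  As before, $\bs{b}$ will be
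wound $N$ times.  From now on all constants, including those
implied by the symbol $O$, are independent of $R$.

At the point $\bs{f}(s)$, where the tangent has azimuth $\phi$,
take the unit normals $\bs{e}_1=(-\sin\phi,\cos\phi,0)$ and
$\bs{e}_2=\bs{f}'\times\bs{e}_1$.  They are analytic and
$2\pi$-periodic in $s$.  Let $\beta$ be the first positive zero of
the Bessel function $J_0$, and define
 \begin{equation}
 \begin{split}
&\bs{y}(s,\psi)=\bs{f}(s)+\epsilon\,\bs{w}(s,\psi),\\
&\bs{w}=\bs{e}_1(s)\cos\chi+\bs{e}_2(s)\sin\chi,\qquad
\chi=\psi+\beta\sin Qs.
 \end{split}
 \end{equation}
This parametrizes a thin tube around $\bs{f}$.  Our left-mover
will be the closed curve $\bs{y}(s,s/M)$, with $0\le s\le T=2\pi
M$.  Its tangent and speed are
 \begin{equation}
\bs{V}=D\bs{y},\qquad S=\sqrt{\bs{V}\cdot\bs{V}},\qquad
\text{where } D=\partial_s+M^{-1}\partial_\psi.
 \end{equation}

We need these functions in the complex domain
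 \begin{equation}
\Sigma:\qquad|\im s|\le Q^{-1},\qquad|\im\psi|\le2.
 \end{equation}
There $\im\chi$ is bounded, so $\bs{w}=O(1)$ and $D\bs{w}=O(Q)$.
The identities $\bs{f}'\cdot\bs{f}'=1$ and $\bs{f}'\cdot\bs{w}=0$
continue to hold, and the second gives
$\bs{f}'\cdot D\bs{w}=-\bs{f}''\cdot\bs{w}$.  Since
$\epsilon^2Q^2=Q^{-4}$, it follows that $S$ is holomorphic on
$\Sigma$, and that
 \begin{equation}
\bs{V}=\bs{f}'+O(Q^{-2}),\qquad
S=1-\epsilon\,\bs{f}''\cdot\bs{w}+O(Q^{-4}).
\label{VS}
 \end{equation}

\subsection{Distance along the strands}

To satisfy the constraint in (\ref{loop}) we must parametrize the
curve by its arc length.  For $(s,\psi)$ in $\Sigma$ and
$0\le\xi\le T$, consider the excess length
 \begin{equation}
I(\xi;s,\psi)=\int_0^\xi[S(s+x,\psi+x/M)-1]\,dx.
 \end{equation}
We claim that $I=O(MQ^{-4})$.  For the remainder term in
(\ref{VS}) this is immediate.  For the other term, write
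 \begin{equation}
\bs{f}''\cdot\bs{w}=\sum_\pm p_\pm\,e^{\pm i\beta\sin Qs},\qquad
p_\pm=\tfrac12\bs{f}''\cdot(\bs{e}_1\mp i\bs{e}_2)\,e^{\pm i\psi}.
 \end{equation}
Both $p_\pm$ and $Dp_\pm$ are $O(1)$.  The function
$e^{\pm i\beta\sin x}$ has mean $J_0(\beta)=0$, so it has a
periodic primitive, which is bounded for $|\im x|\le1$.  One
integration by parts therefore bounds the integral of
$\bs{f}''\cdot\bs{w}$ by $C(1+\xi)/Q$.  Multiplying by $\epsilon$
proves the claim.

Now define
 \begin{equation}
U(s,\psi)=-\frac1T\int_0^TI(\xi;s,\psi)\,d\xi,\qquad
\nu=1+\frac{I(T;0,0)}{T}.
 \end{equation}
The function $U$ is holomorphic on $\Sigma$, $2\pi$-periodic in
each variable and real for real arguments, and
 \begin{equation}
U=O(MQ^{-4}),\qquad\nu=1+O(Q^{-4}).
\label{Unu}
 \end{equation}
Because $DI=S(s+\xi,\psi+\xi/M)-S(s,\psi)$, we have
 \begin{equation}
DU=S(s,\psi)-\frac1T\int_0^TS(s+\xi,\psi+\xi/M)\,d\xi.
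 \end{equation}
On the line $\psi=s/M$ the average on the right is just $\nu$.  So
the arc length along our curve is exactly
 \begin{equation}
u(s)=\nu s+U(s,s/M),
 \end{equation}
and its total length is $L=2\pi M\nu$.  The loop we want is given
by
 \begin{equation}
\bs{a}(u(s))=\bs{y}(s,s/M),\qquad
\bs{b}(v)=\frac{\bs{g}(\omega v)}{\omega},\qquad
\omega=\frac{2\pi N}{L}.
\label{cable}
 \end{equation}
Both movers are real-analytic, with unit speed and period $L$.
Note that $\omega/M^{14}\to1$ as $R\to\infty$.

\subsection{Absence of cusps, crossings and knots}
\label{regular}

By (\ref{VS}), $\bs{a}'$ stays within $O(Q^{-2})$ of $\mathcal F$,
while $\bs{b}'$ lies on $\mathcal G$.  So for large $R$ there are
no cusps.  Indeed the speed of the string is bounded away from
that of light, uniformly in $R$.

Next we show that, for all $u$ and $v$,
 \begin{equation}
\bs{a}(u+\ell)-\bs{a}(u)\ne\lambda\,[\bs{b}(v+\ell)-\bs{b}(v)]
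\qquad(0<\ell\le L/2,\ \ 0\le\lambda\le1).
\label{chord}
 \end{equation}
With $\lambda=1$, $u=t+\sigma$ and $v=t-\sigma-\ell$, this says
that $\bs{x}(t,\sigma+\ell)\ne\bs{x}(t,\sigma)$, so that the
string never meets itself.

Consider short chords first.  Let $\mathcal E$ be the closure of
the set of vectors $\lambda[\bs{g}(s_2)-\bs{g}(s_1)]/(s_2-s_1)$,
with $s_1<s_2$ and $0\le\lambda\le1$.  The curve $\bs{g}$ is
closed and has no straight segment, so such vectors can approach
unit length only if $\lambda\to1$ and $s_2-s_1\to0$.  Thus
$\mathcal E$ is compact and meets the unit sphere only in
$\mathcal G$.  It is therefore at a positive distance from
$\mathcal F$.  After division by $\ell$, the right side of
(\ref{chord}) lies in $\mathcal E$, while the left side lies
within $C\ell+O(Q^{-2})$ of $\mathcal F$.  So (\ref{chord}) holds
for $\ell\le\ell_0$, where $\ell_0>0$ is independent of $R$.

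For $\ell_0\le\ell\le L/2$, let the ends of the chord of $\bs{a}$
have parameters $s_1<s_2$.  Since $S\le2$, we have
$\ell_0/2\le s_2-s_1\le T-\ell_0/2$.  Write $s_2-s_1=2\pi l+x$,
with $l$ an integer and $|x|\le\pi$.  The map
$(s,\xi_1,\xi_2)\mapsto\bs{f}+\xi_1\bs{e}_1+\xi_2\bs{e}_2$ is a
smooth embedding of a solid torus of some fixed small radius, so
its inverse is Lipschitz.  Hence
 \begin{equation}
|\bs{a}(u+\ell)-\bs{a}(u)|\ge
c\,\bigl(|x|+\epsilon\,|e^{i\chi_2}-e^{i\chi_1}|\bigr),
 \end{equation}
where $\chi_1,\chi_2$ are the values of $\chi$ at the two ends.
If $|x|\ge\epsilon$, this is at least $c\epsilon$.  If
$|x|<\epsilon$, then $1\le l\le M-1$ and
$\chi_2-\chi_1=2\pi l/M+O(Q^{-2})$, so it is at least
$c\epsilon/M$.  In both cases the chord has length at least
$cM^{-13}$.  But every chord of $\bs{b}$ has length $O(M^{-14})$.
This proves (\ref{chord}) for large $R$.

Finally, fix $t$.  By (\ref{chord}), and because
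$\bs{a}'\ne\lambda\bs{b}'$, the curves
$\bs{a}(t+\sigma)+\lambda\bs{b}(t-\sigma)$ are all smoothly
embedded.  So the string has the same knot type as $\bs{a}$.
Reducing $\beta$ continuously to zero slides $\bs{a}$ over the
tube without crossings.  We may then flatten $\bs{f}$ onto its
convex horizontal projection, carrying the thin tube with it and
keeping $\bs{e}_1$ as the first normal.  The result is a curve on
a standard torus that goes $M$ times the long way round and once
the short way.  This is the $(M,1)$ torus knot, which is trivial.
Thus the loop (\ref{cable}) is regular.

\section{Radiation from the cable}

Introduce the phase and the integrand
 \begin{equation}
\Phi(z,\psi)=\nu z+U(z,\psi)-\bs{k}\cdot\bs{y}(z,\psi),\qquad
\bs{H}_n=\bs{V}e^{i\omega_n\Phi},
 \end{equation}
so that $\bs{A}_n=L^{-1}\int_0^T\bs{H}_n(s,s/M)\,ds$.  The
function $\bs{H}_n$ is $2\pi$-periodic in $\psi$.  Since
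$\nu\omega_n=n/M$, it is multiplied by $e^{2\pi in/M}$ when $z$
increases by $2\pi$.  We move the contour to $\im z=\alpha$, with
$0\le\alpha\le Q^{-1}$, and split it into the $M$ strands.  This
gives
 \begin{equation}
\bs{A}_n=\frac{1}{2\pi\nu}
\int_{s_0-\pi+i\alpha}^{s_0+\pi+i\alpha}dz\;
\frac1M\sum_{l=0}^{M-1}e^{2\pi inl/M}\,
\bs{H}_n\Bigl(z,\frac{z+2\pi l}{M}\Bigr),
\label{strands}
 \end{equation}
where $s_0$ is any real number.

We need a lower bound on $\im\Phi$.  Let $z=s+i\alpha$, with
$Q^{-2}\le\alpha\le Q^{-1}$, and write
$\theta=|\bs{k}-\bs{f}'(s)|$.  Because the displacement is
sideways, $\bs{k}\cdot\bs{w}=[\bs{k}-\bs{f}'(z)]\cdot\bs{w}$.  So
for $|\im\psi|\le2$,
 \begin{equation}
\epsilon\,|\bs{k}\cdot\bs{w}|\le C\epsilon(\theta+\alpha)
\le\tfrac14\alpha\theta^2+C^2\epsilon^2/\alpha+C\epsilon\alpha
=\tfrac14\alpha\theta^2+O(Q^{-4}).
 \end{equation}
Combining this with (\ref{taylor}) and (\ref{Unu}), we get
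 \begin{equation}
\im\Phi\ge\tfrac14\alpha\theta^2-C\alpha^3-CMQ^{-4}.
\label{phase}
 \end{equation}

The right-mover contributes only to the harmonics $n=jN$, for
which $\bs{B}_{jN}=\bs{G}_j$ and $\omega_n=j\omega$.  We choose
$\alpha=Q^{-2}=M^{-8}$.  Since $MQ^{-4}=M^{-15}$, the bound
(\ref{phase}) gives
 \begin{equation}
|\bs{H}_{jN}(z,\psi)|\le
C\exp\bigl[\,j\,\bigl(C/M-\tfrac18M^6\theta^2\bigr)\bigr]
\qquad(|\im\psi|\le2),
\label{H}
 \end{equation}
with constants independent of $j$ and $\bs{k}$.  We shall use this
in two ways.

First, if $\bs{k}$ is at a distance at least $\Delta$ from
$\mathcal F$, then $\theta\ge\Delta$ along the whole contour, and
$|\bs{A}_{jN}|\le Ce^{-j}$ for large $R$.  For any other $\bs{k}$,
we can apply (\ref{decay}) to $\bs{G}_j$.  So in every direction
 \begin{equation}
|\bs{A}_{jN}||\bs{B}_{jN}|\le Ce^{-cj}\qquad(j\ge1).
\label{high}
 \end{equation}

Second, suppose that $1\le j<R$.  Then (\ref{H}) shows that
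$|\bs{H}_{jN}|\le C$ throughout the strip $|\im\psi|\le2$,
whatever $\bs{k}$ may be.  Hence the coefficients of the Fourier
series $\bs{H}_{jN}=\sum_m\bs{h}_m(z)e^{im\psi}$ satisfy
$|\bs{h}_m|\le Ce^{-2|m|}$.  As $N\equiv R$ modulo $M$, the
average over strands in (\ref{strands}) equals
 \begin{equation}
\sum_{m\equiv-jR\ ({\rm mod}\ R^2)}\bs{h}_m(z)\,e^{imz/M}.
 \end{equation}
Every $m$ in this sum is a multiple of $R$, and $m=0$ does not
occur, because $R$ does not divide $j$.  This is the reason for
our choice of $M$ and $N$.  Since $|e^{imz/M}|\le e^{|m|}$, we
conclude that
 \begin{equation}
|\bs{A}_{jN}|\le Ce^{-R}\qquad(1\le j<R).
\label{low}
 \end{equation}

Putting (\ref{high}) and (\ref{low}) into (\ref{bound}), and
noting that $N\le2R^{30}$, we obtain
 \begin{equation}
\Gamma\le CN^2\Bigl(R^3e^{-2R}+\sum_{j\ge R}j^2e^{-2cj}\Bigr)
\le Ce^{-cR}.
\label{main}
 \end{equation}
This proves (A), and so disproves both conjectures.

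\section{Intermediate values of the power}

\subsection{Small perturbations}

Consider $C^3$ loops of given $L$.  The absence of cusps and
self-intersections is equivalent to the condition that
$\int_0^1[\bs{a}'(u+x\ell)-\bs{b}'(v+x\ell)]\,dx$ never vanishes
for $0\le\ell\le L/2$.  The variables $u,v,\ell$ range over a
compact set, so this is an open condition.

In a small $C^3$ neighbourhood of a loop without cusps, for each
$\bs{k}$ at least one of the functions $1-\bs{k}\cdot\bs{a}'$ and
$1-\bs{k}\cdot\bs{b}'$ is bounded below by a fixed positive
number.  Two integrations by parts in (\ref{amp}) then bound the
corresponding amplitude by a multiple of $n^{-2}$, uniformly in
that neighbourhood.  So the series (\ref{power}) converges
uniformly, and $\Gamma$ is continuous there.  Together with (A),
this proves the second part of (B).

\subsection{Detuning the cable}

For the first part, we shall deform (\ref{cable}) through regular
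loops into one that radiates strongly.  The idea is to modulate
the frequency of $\bs{b}$, giving it a side band at which the
strands are in phase.  Put $q=R/N$.  For $0\le\tau\le1$ and
$0\le\vartheta\le2\pi N$, define a new right-mover by
 \begin{equation}
\omega v=\vartheta+\tau\sin q\vartheta,\qquad
\omega\bs{b}=\bs{g}(\vartheta)
+\tau q\int_0^\vartheta\bs{g}'(x)\cos qx\,dx.
\label{mod}
 \end{equation}
It is analytic, with unit tangent $\bs{g}'(\vartheta)$ and length
$L$.  It closes because $q$ is not an integer.  Integration by
parts gives $\omega\bs{b}=\bs{g}(\vartheta)+O(qR)$, so its chords
are still $O(M^{-14})$.  Its difference quotients are averages of
$\bs{g}'$ with weight $1+O(q)$, so they differ by $O(q)$ from
those of $\bs{g}$.  The argument of section~\ref{regular}
therefore applies, and for large $R$ all these loops are regular.

The direction $\bs{k}_0=\bs{f}'(0)$ is not on $\mathcal G$, so
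$\xi=s-\bs{k}_0\cdot\bs{g}(s)$ is a good coordinate on $\bs{g}$.
Let $\perp$ denote the part transverse to $\bs{k}_0$.  The vectors
$\bs{G}_{j\perp}(\bs{k}_0)$ are the Fourier coefficients of
$d\bs{g}_\perp/d\xi$, which is real, has zero mean and is not
identically zero.  So we can fix $j\ge1$, independent of $R$, with
$\bs{G}_{j\perp}(\bs{k}_0)\ne0$.  We take $\tau=1$ and examine the
single harmonic
 \begin{equation}
n=j(N-R)=jM^{15},\qquad\omega_n=j\omega(1-q).
 \end{equation}

By (\ref{mod}), the phase in $\bs{B}_n$ is
 \begin{equation}
j[\vartheta-\bs{k}\cdot\bs{g}(\vartheta)]
+j(\sin q\vartheta-q\vartheta)+O(qR).
 \end{equation}
The second term changes by only $O(q)$ over one period of
$\bs{g}$, so the average factorizes:
 \begin{equation}
\bs{B}_n=J_j(j)\,\bs{G}_j+O(qR).
\label{side}
 \end{equation}
Here $J_j(j)\ne0$, since the first positive zero of $J_j$ exceeds
$j$.

For $\bs{A}_n$, put $h=\omega_n^{-1/3}$.  This is of order
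$M^{-14/3}$, so it lies between $Q^{-2}$ and $Q^{-1}$.  The
azimuth of $\bs{f}'$ increases steadily, so $\bs{f}'$ is an
embedding of the circle in the sphere.  In particular the
curvature $\kappa=|\bs{f}''(s_0)|$ is positive.  Set
$\bs{m}_1=\bs{f}''(s_0)/\kappa$, and consider the directions
 \begin{equation}
\bs{k}=\bs{f}'(s_0)\cos h\eta
+\bs{f}'(s_0)\times\bs{m}_1\,\sin h\eta,\qquad|\eta|\le1.
 \end{equation}
They cover a band around $\mathcal F$, in which
$d\Omega=[\kappa+O(h)]\,h\,ds_0\,d\eta$.

In (\ref{strands}) we take $\alpha=h$ and $z=s_0+h\zeta$.  All the
factors $e^{2\pi inl/M}$ now equal one.  For fixed $\zeta$, the
contributions of $U$, of $(\nu-1)z$ and of
$\epsilon\bs{k}\cdot\bs{w}$ to $\omega_n\Phi$ are $O(M^{-1})$,
$O(M^{-2})$ and $O(\epsilon h^{-2})$ respectively, and all tend to
zero.  Expanding $\bs{f}$ about $s_0$, we find that, apart from a
real constant common to all the strands, $\omega_n\Phi$ tends to
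$\frac12\eta^2\zeta+\frac16\kappa^2\zeta^3$.  Similarly, by
(\ref{VS}), $h^{-1}(\bs{m}_1\pm i\bs{m}_2)\cdot\bs{V}$ tends to
$\kappa\zeta\mp i\eta$, and is bounded by $C(1+|\zeta|)$.  These
limits are uniform in $l$.  Also
$\theta\ge ch|\operatorname{Re}\zeta|-h$, so (\ref{phase}) bounds
$|e^{i\omega_n\Phi}|$ by $Ce^{-c|\zeta|^2}$.  Dominated
convergence then gives, as $R\to\infty$,
 \begin{equation}
\frac{|A_n^\pm|}{h^2}\to\frac{1}{2\sqrt2\,\pi}\,
\biggl|\int_{\im\zeta=1}(\kappa\zeta\mp i\eta)\,
e^{i(\eta^2\zeta/2+\kappa^2\zeta^3/6)}\,d\zeta\biggr|.
\label{airy}
 \end{equation}
At $\eta=0$ the integral is a non-zero multiple of the derivative
of the Airy function, $\mathrm{Ai}'(0)\ne0$.  So both limits are
positive for small $\eta$.

We insert (\ref{side}) and (\ref{airy}) into the $n$th term of
(\ref{power}), and apply Fatou's lemma on a fixed small
neighbourhood of $s_0=\eta=0$.  For large $R$, the loop with
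$\tau=1$ thus has
 \begin{equation}
\Gamma\ge c\,n^2h^5\ge c\,M^{20/3}.
 \end{equation}
The loop with $\tau=0$ obeys (\ref{main}), and $\Gamma$ is
continuous in $\tau$.  Given $\gamma>0$, we choose $R$ so large
that $\gamma$ lies between the two end values.  Some $\tau$ then
gives $\Gamma=\gamma$, which completes the proof of (B).

\section{Every loop radiates}

One might now suspect that a still cleverer loop would not radiate
at all.  To exclude this, we allow $\bs{a}$ and $\bs{b}$ to be any
Lipschitz functions of period $L$ with unit speed almost
everywhere.

Suppose that $\Gamma=0$.  The vector
 \begin{equation}
\bs{A}_n-\bs{k}(\bs{k}\cdot\bs{A}_n)-i\bs{k}\times\bs{A}_n
=\sqrt2\,A_n^+\,(\bs{m}_1-i\bs{m}_2)
\label{hel}
 \end{equation}
is a real-analytic function on the sphere.  So $|A_n^+|^2$ is
real-analytic, and likewise $|B_n^+|^2$.  By (\ref{power}) their
product vanishes.  Hence, for each $n$, one of them vanishes
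identically.

Suppose it is $A_n^+$.  We use a version of the classical argument
that a non-radiating current has no field outside its support
\cite{DW}.  Regard $\bs{a}$ as an antenna, with charge and current
densities
 \begin{equation}
(\rho,\bs{J})=\frac1L\int_0^L(1,\bs{a}'(u))\,e^{i\omega_nu}\,
\delta^3(\bs{x}-\bs{a}(u))\,du.
 \end{equation}
These satisfy $\nabla\cdot\bs{J}=i\omega_n\rho$.  Let $\varphi$
and $\bs{W}$ be their convolutions with
$Y=e^{i\omega_nr}/4\pi r$, and set
 \begin{equation}
\bs{Z}=i\omega_n\bs{W}-\nabla\varphi-i\nabla\times\bs{W},
\qquad\text{so that}\qquad\nabla\cdot\bs{Z}=\rho.
 \end{equation}
Off the curve $\bs{a}$, the field $\bs{Z}$ is analytic and obeys
the Helmholtz equation.  At $\bs{x}=r\bs{k}$, with $r$ large, it
equals $i\omega_nY$ times the vector (\ref{hel}), plus
$O(r^{-2})$.  So in our case it is $O(r^{-2})$.

Rellich's lemma \cite{CK} states that a solution of the Helmholtz
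equation outside a ball vanishes there if the integral of its
squared modulus over the sphere of radius $r$ tends to zero as
$r\to\infty$.  Thus $\bs{Z}$ vanishes outside a ball.  From any
point off the curve, the directions in which the curve is seen
form a set of finite length, so some ray to infinity misses it.
By analytic continuation, $\bs{Z}$ vanishes everywhere off the
curve.  But $\bs{Z}$ is locally integrable, since $Y$ and
$\nabla Y$ are, and the curve has zero volume.  So $\bs{Z}=0$ as a
distribution, and hence $\rho=0$.

By the area formula for Lipschitz maps \cite{EG}, almost every
point of the curve, with respect to length, is visited at only
finitely many parameter values $u_1,\dots,u_p$ in $[0,L)$, and the
density of $\rho$ per unit length there is
$L^{-1}\sum_l e^{i\omega_nu_l}$.  There are only countably many
harmonics.  So we can choose one point at which this sum vanishes
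for every $n$ with $A_n^+\equiv0$.  Choose a point of $\bs{b}$ in
the same way, with parameter values $v_1,\dots,v_{p'}$.
Multiplying the two sums, we get
 \begin{equation}
\sum_{l=1}^{p}\sum_{m=1}^{p'}
\bigl(e^{2\pi i(u_l+v_m)/L}\bigr)^n=0\qquad\text{for all }n\ge1.
 \end{equation}
By Newton's identities, finitely many complex numbers whose power
sums all vanish must themselves vanish.  These numbers have
modulus one, so we have a contradiction.  Thus $\Gamma>0$.

Now fix $L=2\pi$, and take a sequence of loops along which
$\Gamma$ tends to its infimum subject to the bound $K$ on the
total variations of $\bs{a}'$ and $\bs{b}'$.  By Helly's selection
theorem, the tangents converge pointwise along a subsequence.  The
limits have unit length, zero mean and variation at most $K$, so
they define a loop in the same class.  Each term of (\ref{power})
converges, and Fatou's lemma shows that this loop attains the
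infimum.  Hence $\Gamma_{\min}(K)>0$.  On the other hand, the
loops (\ref{simple}) have variation at most $CM$, so
(\ref{simplebound}) gives $\Gamma_{\min}(K)\le Ce^{-cK}$.  This
proves (C).

\section{Conclusions}

There is no least rate at which a cosmic string loop must emit
gravitational waves.  The finite values of $\Gamma$ are exactly
the positive numbers, and all of them occur for smooth, unknotted
loops with no cusps or self-intersections.  A positive bound
survives if the total curvature of the movers is limited, but it
falls at least exponentially as that limit is relaxed.

The same loops are poor emitters of the other massless fields of
superstring theory.  Our estimates were made for the right side of
(\ref{bound}), so they apply to any massless field whose emission
amplitude is bilinear in $\bs{A}_n$ and $\bs{B}_n$.  This includes
the dilaton and the antisymmetric tensor field.

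These results concern $\Gamma$ as it is defined in the
conjectures, for a thin string at lowest order in $G\mu$.  We have
not evaluated the constants $C$ and $c$, or tried to optimize the
exponents in (\ref{param}).  Our loops are finely tuned, and give
no reason to revise the value $\Gamma\approx50$ used for typical
loops in a network.  Nor have we shown that they remain weak
emitters once their own gravity has had time to deform them.  That
question calls for a back-reaction calculation of the kind
developed in \cite{GBS}.  It would also be interesting to know how
simple a loop can be and still radiate less than
$\Gamma_{\rm ACO}$.

\end{document}
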